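\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\def\MZ{{\mathbb{Z}}}
\DeclareMathOperator{\Hom}{Hom}

\title{Equations in hyperbolic groups with constraints in $\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of equations over a group $G$ in which the images of the unknowns under a homomorphism $G \to \MZ$ are subject to linear conditions. We prove that solvability of such systems is decidable when $G$ is free, torsion-free hyperbolic or, more generally, toral relatively hyperbolic. This settles, for torsion-free groups, a problem of Ciobanu and Garreta: equations with abelianization constraints are decidable in a torsion-free hyperbolic group if and only if its first Betti number is at most one. We also obtain algorithms for equations in free groups twisted by powers of an atoroidal automorphism, and for equations in the Stallings--Bieri groups.
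\end{abstract}

\tableofcontents

\section{Introduction}

We consider systems of equations over a group $G$ in which the images of the unknowns under a homomorphism $\phi : G \to \MZ$ are subject to linear conditions. Our aim is to show that such systems are decidable when $G$ is free, torsion-free hyperbolic, or toral relatively hyperbolic. The reason is that $\phi$ maps every solution set onto a set which can be described by addition and divisibility alone.

\medskip\noindent
{\bf Equations and constraints}.
Makanin \cite{Mak} proved that solvability of equations in a free group is decidable. Razborov \cite{Raz} described all the solutions, and the work of Kharlampovich and Myasnikov \cite{KM1,KM2} and of Sela \cite{Sela} expressed this description in terms of splittings over abelian subgroups. Decidability was extended to torsion-free hyperbolic groups by Rips and Sela \cite{RS}, to toral relatively hyperbolic groups by Dahmani \cite{D2}, and to all hyperbolic groups by Dahmani and Guirardel \cite{DG}.

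In a free group one may also require the unknowns to lie in given rational subsets \cite{DGH}. Constraints which count are much harder. B\"uchi and Senger \cite{BS} showed that equations in a free monoid become undecidable if one can count the occurrences of two different letters. The case of a single counter, the length, was open for decades. Very recently Gambhir \cite{Gam} proved that it is undecidable as well.

Ciobanu and Garreta \cite{CG} began the systematic study of counting constraints in groups. Their problem $\mathcal{DP}(G,\mathsf{ab})$ asks whether a system of equations over $G$ has a solution whose image in the abelianization $G^{ab}$ satisfies a second given system. For hyperbolic $G$ they proved that it is decidable if the first Betti number $b_1(G)$ is $0$, and undecidable if $b_1(G) \geq 2$. They left open the case $b_1(G) = 1$, in particular for hyperbolic groups, and this case is raised again in \cite{CGL}.

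\medskip {\bf Problem}
{\it Is $\mathcal{DP}(G,\mathsf{ab})$ decidable for a hyperbolic group $G$ with $b_1(G) = 1$?}
\medskip

We show that the answer is positive for every torsion-free $G$. Groups with torsion are not covered by our argument (see Remark \ref{rem:limits}).

\medskip\noindent
{\bf Method}.
Our approach has a parallel in the paper of Kharlampovich, Myasnikov, Remeslennikov and Serbin \cite{KMRS} on regular length functions in $\MZ^n$. There a group is taken apart one level at a time by Nielsen-like moves, and on each level one follows a single integer-valued function. The outcome is a chain of HNN extensions over centralizers, in which a stable letter $s$ is an infinite word beginning with all positive powers of an element $u$ of the centralizer.

We take solution sets apart level by level, following $\phi$ rather than the length. Now $s$ is replaced by $u^k s$ with $k$ arbitrary. This changes $\phi(s)$ by an arbitrary multiple of $\phi(u)$, and $k$ leaves no other trace. So a centralizer contributes a divisibility rather than a product, and the existential theory of addition and divisibility is decidable \cite{Bel,Lip}. The main work is to prove a similar statement for the Nielsen-like moves of a quadratic word, which do not commute and may be composed any number of times.

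Divisibility was used earlier by Lin and Majumdar \cite{LM} to decide certain quadratic word equations with length constraints, namely those whose associated counter system is flat. By \cite{Gam} this cannot be extended to all equations in a free monoid. In a free group, as we shall see, no restriction on the equations is needed.

\medskip\noindent
{\bf Results}.
In Section \ref{sec:prelim} we collect the facts we use about divisibility and about equations in free groups. In Section \ref{sec:orbits} we show that the orbits of certain block triangular groups of integer matrices are definable by addition and divisibility.

Section \ref{sec:free} deals with free groups. We check in Subsection \ref{subs:moves} that the moves of a quadratic word generate such a matrix group, and deduce Theorem \ref{th:free}, which describes the image of an arbitrary solution set uniformly in $\phi$.

Our main result is Theorem \ref{th:main} in Section \ref{sec:hyp}. It gives the same description, and hence an algorithm, for every toral relatively hyperbolic group and every homomorphism to a finitely generated abelian group of torsion-free rank at most one. Corollary \ref{co:ab} solves the Problem for torsion-free groups. Corollary \ref{co:twist} concerns Makanin's question on equations twisted by automorphisms \cite[Problem 10.26]{Kour}. In \cite{DG} it is answered for automorphisms generating a finite subgroup of ${\rm Out}(F)$. We treat the infinite cyclic subgroups generated by atoroidal elements. Corollary \ref{co:SB} solves equations in the Stallings--Bieri groups.

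\section{Divisibility, equations, splittings}
\label{sec:prelim}

Throughout the paper $A = \MZ \oplus T$, where $T$ is a finite abelian group. Every finitely generated abelian group of torsion-free rank at most one embeds into such a group.

\subsection{Addition and divisibility}

We call a subset of $\MZ^n$ {\em definable} if it is given by an existential formula in the language $\{0,1,+,-,<,\mid\,\}$, where $a \mid b$ means $b \in \MZ a$. A subset of $A^n = \MZ^n \times T^n$ is {\em definable} if its slice over each point of $T^n$ is. Definable sets are closed under finite unions, intersections and products, and under images and preimages by integer matrices. In particular, a composition of definable relations is definable.

All our assertions of definability are effective: a defining formula can be computed from the data. This will be clear from the proofs.

\begin{theorem} \cite{Bel,Lip}
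\label{th:BL}
There is an algorithm which decides whether a definable set is empty.
\end{theorem}

For a tuple $x$ of integers, $\gcd(x)$ is the non-negative generator of the subgroup generated by its entries. It is $0$ for the empty tuple.

\begin{lemma}
\label{le:basic}
The relation $a \in \MZ b_1 + \cdots + \MZ b_k$ on $A$ and the relation $d = \gcd(x)$ on $\MZ$ are definable.
\end{lemma}
\begin{proof}
For the first relation it suffices to take $k = 1$. Choose $N \geq 1$ with $NT = 0$. Then $(a',a'') \in \MZ\,(b',b'')$ if and only if $a'' = jb''$ and $Nb' \mid a' - jb'$ for some $j \in \{0,\ldots,N-1\}$. The second relation says that $d \geq 0$, that $d$ divides every $x_i$, and that $d \in \sum \MZ x_i$.
\end{proof}

If $L$ is a finitely presented group with $n$ generators then $\Hom(L,A)$ is a subset of $A^n$ given by linear equations. A homomorphism $L \to L'$ induces a map $\Hom(L',A) \to \Hom(L,A)$ given by an integer matrix. So we may speak of definable subsets of $\Hom(L,A)$ without naming the generators.

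\subsection{Equations}

A {\em system} over a group $G$ in unknowns $X = \{x_1,\ldots,x_n\}$ is a finite subset $S$ of $G \ast F(X)$. Its set of solutions is denoted by $V_G(S) \subseteq G^n$. A homomorphism $\phi : G \to A$ is applied to tuples coordinatewise. We write $[a,b] = a^{-1}b^{-1}ab$.

In the next two examples $F = F(a,b)$, $\phi(a) = 1$ and $\phi(b) = 0$.

\begin{example}
\label{ex:div}
The solutions of $[x,a] = 1$, $[y,xb] = 1$ are $x = a^m$, $y = (a^m b)^k$. Their images $(m,km)$ form the divisibility relation. A second homomorphism, counting the letter $b$, would also reveal $k$ and so define multiplication.
\end{example}

\begin{example}
By a theorem of Nielsen, the solutions of $[x,y] = [a,b]$ are the images of $(a,b)$ under the automorphisms of $F$ fixing $[a,b]$. These automorphisms induce all of $SL_2(\MZ)$, so the image of the solution set consists of all coprime pairs.
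\end{example}

\subsection{Splittings and canonical moves}
\label{subs:split}

A {\em standard quadratic word} is a word of one of the forms
\begin{eqnarray}
W &=& [a_1,b_1] \cdots [a_g,b_g]\, p_1 \cdots p_n, \qquad g \geq 0, \label{eq:or}\\
W &=& a_1^2 \cdots a_g^2\, p_1 \cdots p_n, \qquad g \geq 1, \label{eq:nonor}
\end{eqnarray}
where $n \geq 0$. By $\Phi_0$ we denote the free group on its letters.

Consider a finite connected graph of groups without loops, with finitely presented vertex groups $G_v$ and finitely generated abelian edge groups $G_e = G_{\bar e}$. Let $i_e$ be the embedding of $G_e$ into the group of the terminal vertex of $e$. We call this graph of groups a {\em splitting} if each vertex $v$ is given one of three types.
\begin{enumerate}
\item[(R)] {\em Rigid}. There is no condition.
\item[(A)] {\em Abelian}. The group $G_v$ is free abelian.
\item[(Q)] {\em Quadratic}. For some standard quadratic word $W$, either $G_v = \Phi_0$ and the edges ending at $v$ are $e_0,\ldots,e_n$, with groups mapped onto $\langle W \rangle, \langle p_1 \rangle, \ldots, \langle p_n \rangle$, or $v$ is the only vertex, $n = 0$ and $G_v = \Phi_0/\langle\langle W \rangle\rangle$.
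\end{enumerate}

The {\em path group} $\Pi$ is generated by the vertex groups and by letters $t_e$, subject to $t_{\bar e} = t_e^{-1}$ and $t_e^{-1} i_{\bar e}(c)\, t_e = i_e(c)$ for $c \in G_e$. The fundamental group $L$ of the splitting at a base vertex is a subgroup and a retract of $\Pi$ (see \cite{Serre}).

Suppose $\beta$ is an automorphism of $G_v$, and for each edge $e$ ending at $v$ an element $g_e \in G_v$ is chosen so that $\beta(c) = g_e^{-1} c\, g_e$ for all $c \in i_e(G_e)$. Extend $\beta$ to $\Pi$ by $t_e \mapsto t_e g_e$, fixing the other vertex groups and the letters of edges not incident to $v$. We call the resulting automorphism a {\em move at $v$}. Moves preserve $L$, and moves at different vertices commute.

\begin{defn}
A move at a rigid vertex is canonical if $\beta$ is the identity. Every move at an abelian vertex is canonical. A move at a quadratic vertex is canonical if $g_{e_0} = 1$ or, when there are no edges, if $\beta$ is induced by an automorphism of $\Phi_0$ fixing $W$.
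\end{defn}

Up to inner automorphisms of $L$, these are the usual Dehn twists along edges, automorphisms of abelian vertex groups, and mapping classes of surface vertex groups.

Let $F$ be a non-abelian free group of finite rank. An {\em $F$-homomorphism} between groups containing $F$ is a homomorphism which is the identity on $F$. Solutions of $S$ are the same as $F$-homomorphisms $F \ast F(X) \to F$ killing $S$. We use the Makanin--Razborov diagram in the following form. For its existence see \cite{Raz,KM1,Sela}. The algorithm which constructs it together with the splittings is in \cite{KM2}.

\begin{theorem}
\label{th:MR}
Given a system $S$ over $F$, one can effectively construct finitely many sequences
$$F \ast F(X) \stackrel{\pi_0}{\longrightarrow} L_1 \stackrel{\pi_1}{\longrightarrow} \cdots \stackrel{\pi_{k-1}}{\longrightarrow} L_k = F \ast F(Y)$$
of finitely presented groups and $F$-homomorphisms with $\pi_0(S) = \{1\}$, and for each $i < k$ a free decomposition of $L_i$, a splitting of each factor, and a finite set $Q_i$ of canonical moves of these splittings, so that the following hold.
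\begin{enumerate}
\item[(1)] The group $F$ lies in the base vertex group of one factor of $L_i$, and this vertex is rigid.
\item[(2)] Every solution of $S$ is equal, for one of the sequences, to a composition
$$h\, \pi_{k-1} \alpha_{k-1} \cdots \pi_1 \alpha_1 \pi_0,$$
where $h : L_k \to F$ is an $F$-homomorphism and each $\alpha_i$ is a product of elements of $Q_i^{\pm 1}$ and of inner automorphisms of the factors not containing $F$.
\end{enumerate}
\end{theorem}

\begin{remark}
Conventions on splittings and their automorphisms vary in the literature, but this does not affect the statement. Loops are removed by subdivision. Up to conjugation, the modular automorphisms of a factor are products of canonical moves of its canonical JSJ splitting (see \cite{GL}). A splitting in which finitely many given automorphisms are such products can then be found by exhaustive search.
\end{remark}

\section{Orbits of triangular groups}
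\label{sec:orbits}

Let $\mathcal{G}$ be $GL_m(\MZ)$ or, for even $m$, the symplectic group $Sp_m(\MZ)$. For a group $\Gamma$ of invertible integer matrices, $\Gamma(N)$ denotes the normal subgroup of matrices congruent to the identity modulo $N$. The following fact is classical.

\begin{lemma}
\label{le:cong}
Let $N \geq 3$. If $m \geq 2$ then $x, x' \in \MZ^m$ lie in the same $\mathcal{G}(N)$-orbit if and only if $\gcd(x) = \gcd(x')$ and $x' - x \in N \gcd(x)\, \MZ^m$. For every $m$ the relation $x' \in \mathcal{G}(N)x$ is definable.
\end{lemma}
\begin{proof}
If $m \leq 1$ then $\mathcal{G}(N)$ is trivial. Let $m \geq 2$. We may replace $GL_m$ by $SL_m$. The conditions are clearly necessary. For the converse we may assume that $x \neq 0$ and, after division, that both vectors are primitive. Since $\mathcal{G}$ is transitive on primitive vectors and $\mathcal{G}(N)$ is normal, we may assume that $x$ is the first basis vector and $x' = Ux$ with $U \in \mathcal{G}$. Then $U$ fixes $x$ modulo $N$.

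Over $R = \MZ$ or $\MZ/N$, the stabilizer of $x$ is a semidirect product of a unipotent group with $m-1$ free parameters in $R$ and of $SL_{m-1}(R)$, respectively $Sp_{m-2}(R)$. Reduction modulo $N$ is onto on both factors. Hence some $U' \in \mathcal{G}$ fixes $x$ and is congruent to $U$. Now $U(U')^{-1}$ belongs to $\mathcal{G}(N)$ and sends $x$ to $x'$. Definability follows from Lemma \ref{le:basic}.
\end{proof}

Let $r = k+m+n$, and write vectors of length $r$ as $(y,x,z)$, with blocks of lengths $k,m,n \geq 0$. Denote by $\mathcal{T} = \mathcal{T}(k,\mathcal{G},n)$ the group of all maps
\begin{equation}
\label{eq:tri}
(y,x,z) \mapsto (y,\ Ux + By,\ z + Cx + Dy),
\end{equation}
where $U \in \mathcal{G}$ and $B,C,D$ are integer matrices. It acts on $A^r$ and on $\MZ^r$, and on $\MZ^r$ it preserves $\gcd(y,x)$. For $\Gamma \leq \mathcal{T}$ and $(y,x) \in \MZ^{k+m}$ put
$$Z_\Gamma(y,x) = \{ w \in \MZ^n \mid \gamma(y,x,0) = (y,x,w) \mbox{ for some } \gamma \in \Gamma \}.$$
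Such a $\gamma$ sends $(y,x,z)$ to $(y,x,z+w)$ for every $z$, so $Z_\Gamma(y,x)$ is a subgroup of $\MZ^n$.

\begin{defn}
A subgroup $\Gamma \leq \mathcal{T}$ is ample if
\begin{enumerate}
\item[(A1)] it contains the map $(y,x,z) \mapsto (y,Ux,z)$ for every $U \in \mathcal{G}(2)$;
\item[(A2)] for every $m \times k$ matrix unit $E_{ij}$ it contains a map (\ref{eq:tri}) with $U = 1$ and $B = 2E_{ij}$;
\item[(A3)] $Z_\Gamma(y,x) \supseteq 2\gcd(y,x)\,\MZ^n$ for all $(y,x) \in \MZ^{k+m}$.
\end{enumerate}
\end{defn}

For example, $\mathcal{T}$ itself is finitely generated and ample.

\begin{prop}
\label{pr:ample}
If $\Gamma$ is an ample group given by finitely many generators, then its orbit relation on $A^r$ is definable.
\end{prop}
\begin{proof}
Write $o(q)$ for the order of $GL_r(\MZ/q)$, so that $\gamma^{o(q)} \in \Gamma(q)$ for all $\gamma \in \Gamma$. Choose $N \geq 3$ with $NT = 0$, and put
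$$N_1 = 2N\,o(N), \qquad M = 2N_1\,o(N_1).$$
For $u = (y,x,z) \in \MZ^r$ let $R(u)$ be the set of all $(y,x',z')$ such that
$$x' \in \mathcal{G}(M)x + M\gcd(y)\,\MZ^m, \qquad z' \in z + M\gcd(y,x)\,\MZ^n.$$
By Lemmas \ref{le:basic} and \ref{le:cong} the relation $u' \in R(u)$ is definable.

\smallskip

{\bf Claim.} $\Gamma(M)u \subseteq R(u) \subseteq \Gamma(N)u$.

\smallskip

The first inclusion is read off from (\ref{eq:tri}). For the second, let $u' = (y,x',z') \in R(u)$ and $d = \gcd(y,x)$. Choose $U \in \mathcal{G}(M)$ with $x' - Ux \in M\gcd(y)\,\MZ^m$. By (A1) an element of $\Gamma(M)$ sends $u$ to $(y,Ux,z)$.

The $o(N_1)$-th power of the map in (A2) belongs to $\Gamma(N_1)$. It adds $2\,o(N_1)\,y_j$ to the $i$-th entry of the middle block and leaves the other entries of that block alone. Products of such maps and their inverses can add to the middle block any vector of $2\,o(N_1)\gcd(y)\,\MZ^m$, in particular $x' - Ux$. Hence there is $\gamma \in \Gamma(N_1)$ with $\gamma u = (y,x',z'')$ for some $z''$.

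By (\ref{eq:tri}) we have $z'' - z \in N_1 d\,\MZ^n$ and $\gcd(y,x') = d$. It follows that $z' - z'' = o(N)\,w$ for some $w \in 2d\,\MZ^n$. By (A3) some $\delta \in \Gamma$ sends $(y,x',0)$ to $(y,x',w)$. Then $\delta^{o(N)}\gamma$ belongs to $\Gamma(N)$ and sends $u$ to $u'$. This proves the claim.

\smallskip

From the generators of $\Gamma$ we compute its image in $GL_r(\MZ/M)$, and so a set $\gamma_1,\ldots,\gamma_s$ of coset representatives of $\Gamma(M)$ in $\Gamma$. The group $\Gamma(N)$ acts trivially on $T^r$. By the claim, two points $(u,\tau)$ and $(u',\tau')$ of $\MZ^r \times T^r$ lie in one $\Gamma$-orbit if and only if $u' \in R(\gamma_i u)$ and $\tau' = \gamma_i \tau$ for some $i$.
\end{proof}

\section{Equations in free groups}
\label{sec:free}

In Subsection \ref{subs:moves} we show that the canonical moves at a quadratic vertex give an ample group. In Subsection \ref{subs:level} we treat one level of the diagram of Theorem \ref{th:MR}, and in Subsection \ref{subs:sol} we pass through all the levels.

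\subsection{Elementary transformations of quadratic words}
\label{subs:moves}

Fix a standard quadratic word $W$. Put $\Phi = \Phi_0 \ast F(z_1,\ldots,z_n)$ and $c_j = z_j p_j z_j^{-1}$. Let $\mathcal{M}(W)$ be the group of automorphisms of $\Phi$ which fix $W$ and all $c_j$, and preserve $\Phi_0$ and all cosets $z_j\Phi_0$. Equivalently, an element of $\mathcal{M}(W)$ is an automorphism of $\Phi_0$ with $W \mapsto W$ and $p_j \mapsto g_j^{-1}p_j g_j$, where $g_j \in \Phi_0$, extended by $z_j \mapsto z_j g_j$.

The group $\mathcal{M}(W)$ acts on $\Hom(\Phi,A)$ by precomposition. In additive formulas a letter will stand for its value under a homomorphism. We use the coordinates $z = (z_1,\ldots,z_n)$ and
$$\begin{array}{llll}
y = (c_1,\ldots,c_n), & x = (a_1,b_1,\ldots,a_g,b_g), & \mathcal{G} = Sp_{2g}(\MZ) & \mbox{in case (\ref{eq:or})},\\[2pt]
y = (c_1,\ldots,c_n,\sigma), & x = (a_1,\ldots,a_{g-1}), & \mathcal{G} = GL_{g-1}(\MZ) & \mbox{in case (\ref{eq:nonor})},
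\end{array}$$
where $\sigma = a_1 + \cdots + a_g$.

\begin{lemma}
\label{le:upper}
Every element of $\mathcal{M}(W)$ acts by a map from $\mathcal{T}$.
\end{lemma}
\begin{proof}
Consider the action on the free abelian group $\Phi^{ab}$. It fixes the classes $c_j = p_j$, preserves the image $H_0$ of $\Phi_0$, and moves each $z_j$ by an element of $H_0$. In case (\ref{eq:nonor}) it fixes the class $2\sigma + \sum c_j$ of $W$, and hence $\sigma$. The entries of $y$ and $x$ form a basis of $H_0$, so the action has the form (\ref{eq:tri}) with $U$ invertible. In case (\ref{eq:or}), killing all $p_j$ gives an automorphism of $F(a_1,\ldots,b_g)$ which fixes $\prod [a_i,b_i]$. It preserves $\sum a_i \wedge b_i$, so $U$ is symplectic.
\end{proof}

We construct elements of $\mathcal{M}(W)$ by successive changes of the basis $a_i,b_i,p_j,z_j$ of $\Phi$. Each change keeps $\Phi_0$, the cosets $z_j\Phi_0$ and the elements $c_j$. If $W$ is spelled in the last basis exactly as in the first, then the map from the first basis to the last belongs to $\mathcal{M}(W)$.

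A commutator or a square in $W$ can be carried across a neighbouring subword by conjugating its letters by that subword or its inverse. This does not change the values of the letters. So we may place commutators and squares wherever we wish and return them afterwards. Below, letters which are not mentioned stay the same.

\medskip

{\bf Transformation $\tau$}. For $j \leq l$ put $u = p_j \cdots p_l$, and let $p_i' = u^{-1}p_i u$, $z_i' = z_i u$ for $j \leq i \leq l$. Then $p_j' \cdots p_l' = u$. The effect on the values is
$$z_i \mapsto z_i + c_j + \cdots + c_l, \qquad j \leq i \leq l.$$

{\bf Transformation $\theta$}. Bring $[a_i,b_i]$ in front of $p_j$ and put $u = b_i p_j$. Let
$$a_i' = u^{-1}a_i, \quad b_i' = u^{-1}b_i u, \quad p_j' = u^{-1}p_j u, \quad z_j' = z_j u.$$
Both $a_i^{-1}b_i^{-1}a_i$ and $b_i p_j$ keep their spelling, so $[a_i',b_i']\,p_j' = [a_i,b_i]\,p_j$. The effect is
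$$a_i \mapsto a_i - b_i - c_j, \qquad z_j \mapsto z_j + b_i + c_j.$$

{\bf Transformation $\eta$}. For $i \neq l$ bring $a_i^2$ in front of $a_l^2$, and let $a_i' = a_l^{-1}a_i^{-1}a_l$, $a_l' = a_i^2 a_l$. This is a change of basis because $a_l = a_l'(a_i')^2$, and we have $(a_l')^2(a_i')^2 = a_i^2 a_l^2$. The effect is
$$\eta_{il} : \qquad a_i \mapsto -a_i, \qquad a_l \mapsto a_l + 2a_i.$$

{\bf Transformation $\nu$}. Let $\epsilon = \pm 1$, bring $a_i^2$ in front of $p_j^\epsilon$, and let
$$a_i' = a_i p_j^\epsilon, \quad p_j' = (a_i')^{-1}p_j a_i', \quad z_j' = z_j a_i'.$$
Then $a_i^2 p_j^\epsilon = (a_i')^2 (p_j')^{-\epsilon}$. We make this change twice, first with $a_i$ and $\epsilon = 1$, and then with $a_l$ and $\epsilon = -1$. This restores the spelling of $W$. The total effect is
\begin{eqnarray}
&& z_j \mapsto z_j + 2a_i + c_j \qquad \mbox{if } l = i, \label{eq:nu1}\\
&& a_i \mapsto a_i + c_j, \quad a_l \mapsto a_l - c_j, \quad z_j \mapsto z_j + a_i + a_l \qquad \mbox{if } l \neq i. \label{eq:nu2}
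\end{eqnarray}

Topologically these are familiar mapping classes: Dehn twists, crosscap slides and slides of a boundary component. The action of crosscap slides on the homology of a closed surface was studied in \cite{MP}.

\begin{lemma}
\label{le:lower}
One can effectively find a finite subset of $\mathcal{M}(W)$ whose image generates an ample subgroup of $\mathcal{T}$.
\end{lemma}
\begin{proof}
Take all the transformations above which make sense for $W$. In case (\ref{eq:or}) take also automorphisms of $F(a_1,\ldots,b_g)$ which fix $\prod [a_i,b_i]$ and induce generators of $Sp_{2g}(\MZ)$. They exist (see \cite[Chapter 6]{FM}), so they can be found by search. Let $\Gamma$ be the group generated by the images.

\smallskip

We begin with $\tau$. Put $c = (c_1,\ldots,c_n)$, and let $J_{jl}$ be the $n \times n$ matrix with entries $1$ on $[j,l] \times [j,l]$ and $0$ elsewhere, so that $J_{jl} = 0$ if $j > l$. Then $\tau$ acts by $z \mapsto z + J_{jl}c$. We have $J_{jj} = E_{jj}$ and, for $j < l$,
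$$J_{jl} - J_{j+1,l} - J_{j,l-1} + J_{j+1,l-1} = E_{jl} + E_{lj}.$$
Hence $\Gamma$ contains $z \mapsto z + Dc$ for every symmetric integer matrix $D$. For an integer vector $c$, the vectors $Dc$ fill $\gcd(c)\,\MZ^n$. This is clear if $c$ is a multiple of the first basis vector, and the general case follows on replacing $c$ by $Vc$ and $D$ by $(V^{-1})^{t}DV^{-1}$ with $V \in GL_n(\MZ)$. Thus
\begin{equation}
\label{eq:Zc}
Z_\Gamma(y,x) \supseteq \gcd(c)\,\MZ^n.
\end{equation}

{\bf Case (\ref{eq:or}).} By construction $\Gamma$ contains $(y,x,z) \mapsto (y,Ux,z)$ for all $U \in \mathcal{G}$, which gives (A1). Follow $\theta$ by $a_i \mapsto a_i + b_i$ and $z_j \mapsto z_j - c_j$. We get an element of $\Gamma$
$$\theta_{ij} : \qquad a_i \mapsto a_i - c_j, \qquad z_j \mapsto z_j + b_i.$$
Its conjugate by $(a_i,b_i) \mapsto (b_i,-a_i)$ adds $\pm c_j$ to $b_i$ and fixes the other entries of $x$. Powers of these maps give (A2).

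For (A3) fix an integer vector $(y,x)$, and put $f = \gcd(x)$ and $d = \gcd(y,x)$. If $f = 0$ then (\ref{eq:Zc}) suffices, so let $f \neq 0$. The group $Z_\Gamma(y,x)$ does not change when $x$ is replaced by $Ux$ with $U \in \mathcal{G}$. Hence we may assume $a_1 = 0$ and $b_1 = f$. The map $\theta_{1j}^{f/d}$ adds $f^2/d$ to $z_j$ and turns $a_1$ into $-(c_j/d)f$. The $(c_j/d)$-th power of $a_1 \mapsto a_1 + b_1$ then returns $a_1$ to $0$. So $Z_\Gamma(y,x)$ contains $(f^2/d)\,\MZ^n$. The integers $\gcd(c)/d$ and $f/d$ are coprime, so the greatest common divisor of $\gcd(c)$ and $f^2/d = d\,(f/d)^2$ is $d$. Together with (\ref{eq:Zc}) this proves (A3).

\smallskip

{\bf Case (\ref{eq:nonor}).} For $i < g$ the map $\eta_{ig}$ changes the sign of $a_i$ and fixes all other coordinates of $(y,x,z)$. For distinct $i,l < g$, the map $\eta_{il}$ followed by $\eta_{ig}$ is $a_l \mapsto a_l + 2a_i$. These maps generate $\mathcal{G}(2)$. Indeed, the first column of a matrix from $\mathcal{G}(2)$ has an odd first entry and even other entries. An odd entry and a non-zero even one have different absolute values, and the larger absolute value is decreased by adding or subtracting twice the other entry. So row operations of our two kinds turn this column into the first basis vector. By induction we reach a unitriangular matrix with even entries above the diagonal, and these entries can be cleared. This proves (A1).

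For $l < g$ the map $\eta_{gl}$ adds $2\sigma - 2(a_1 + \cdots + a_{g-1})$ to $a_l$. So it has the form (\ref{eq:tri}) with $U \in \mathcal{G}(2)$ and $B = 2E_{l,n+1}$. Preceding it by $U^{-1}$ we obtain (A2) for the column of $\sigma$. The square of (\ref{eq:nu2}) with $l = g$ gives (A2) for the column of $c_j$.

Finally, by (\ref{eq:nu1}) and (\ref{eq:Zc}) the group $Z_\Gamma(y,x)$ contains $c_j\MZ^n$ for all $j$ and $2a_i\MZ^n$ for all $i \leq g$. Since $\gcd(y,x) = \gcd(c_1,\ldots,c_n,a_1,\ldots,a_g)$, this proves (A3).
\end{proof}

\subsection{Orbits of canonical moves}
\label{subs:level}

\begin{prop}
\label{pr:level}
Let $L$ be the fundamental group of a splitting. Every finite set $Q$ of canonical moves can be effectively enlarged to a finite set $\widehat Q$ of canonical moves such that the orbit relation of $\langle \widehat Q \rangle$ on $\Hom(L,A)$ is definable.
\end{prop}
\begin{proof}
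The restriction map $\Hom(\Pi,A) \to \Hom(L,A)$ is onto and commutes with moves, so it suffices to consider $\Hom(\Pi,A)$. Moves at different vertices commute. Hence the orbit relation is the composition of the orbit relations belonging to the individual vertices, and we may consider one vertex $v$. The moves at $v$ affect only the values on $G_v$ and on the letters $t_e$ with $e$ ending at $v$. In each case below we add the condition that the values on all other generators stay the same.

\smallskip

(R) A canonical move is a product of canonical moves $t_e \mapsto t_e g_e$, each involving one edge. Add all these factors of the moves from $Q$. They do not change the restriction of $\chi \in \Hom(\Pi,A)$ to $G_v$. So $\chi'$ is in the orbit of $\chi$ if and only if they agree on $G_v$ and, for each $e$, the difference $\chi'(t_e) - \chi(t_e)$ lies in the subgroup generated by the finitely many relevant values $\chi(g_e)$. This is definable by Lemma \ref{le:basic}.

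\smallskip

(A) Write $G_v = K \oplus K'$, where $K$ is the least direct summand containing the incident edge groups. Let $y$ and $x$ be the values on bases of $K$ and $K'$, and let $z$ be the values on the letters $t_e$. A move consists of an automorphism of $G_v$ fixing $K$ pointwise and of arbitrary elements $g_e \in G_v$. So the moves at $v$ act as the whole group $\mathcal{T}$, with $\mathcal{G} = GL_m(\MZ)$. Add moves inducing generators of $\mathcal{T}$ and apply Proposition \ref{pr:ample}.

\smallskip

(Q) Let $\iota : \Phi \to \Pi$ extend the natural map $\Phi_0 \to G_v$ by $z_j \mapsto t_{e_j}$. Every $\alpha \in \mathcal{M}(W)$ induces a canonical move $\widehat\alpha$ at $v$ with $\widehat\alpha\,\iota = \iota\,\alpha$, and every canonical move at $v$ arises in this way. These moves fix $t_{e_0}$, if this letter is present, and all other affected values are determined by $\chi\iota$. Add the moves given by Lemma \ref{le:lower}. By Lemma \ref{le:upper} the enlarged set acts on $\Hom(\Phi,A)$ through a finitely generated subgroup of $\mathcal{T}$. This subgroup contains an ample one, so it is ample, and Proposition \ref{pr:ample} applies.
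\end{proof}

\subsection{Images of solution sets}
\label{subs:sol}

In the next theorem the homomorphism is itself a variable. This will be needed in Section \ref{sec:hyp}.

\begin{theorem}
\label{th:free}
Let $S$ be a system in $n$ unknowns over a non-abelian free group $F$ of finite rank. Then the set
$$\{ (\psi, \psi(x)) \mid \psi \in \Hom(F,A),\ x \in V_F(S) \} \subseteq \Hom(F,A) \times A^n$$
is definable, by a formula which can be computed from $S$.
\end{theorem}
\begin{proof}
Identify $\Hom(F,A) \times A^n$ with $\Hom(F \ast F(X),A)$. The set in question, call it $\Omega$, consists of all compositions $\psi h$ where $h : F \ast F(X) \to F$ is a solution of $S$.

Take a sequence from Theorem \ref{th:MR}. For $i < k$ the group $\Hom(L_i,A)$ is the direct product of the corresponding groups for the free factors of $L_i$. Applying Proposition \ref{pr:level} to each factor, we enlarge $Q_i$ to a set $\widehat Q_i$ with a definable orbit relation on $\Hom(L_i,A)$. Put
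$$\Omega_k = \{ \chi \in \Hom(F \ast F(Y),A) \mid \chi(Y) \subseteq \chi(F) \}.$$
This set is definable by Lemma \ref{le:basic}. It consists exactly of the maps $\psi h$, where $\psi \in \Hom(F,A)$ and $h : L_k \to F$ is an $F$-homomorphism. For $i = k-1,\ldots,1$ put
$$\Omega_i = \{ \chi\,\pi_i\,\alpha \mid \chi \in \Omega_{i+1},\ \alpha \in \langle \widehat Q_i \rangle \},$$
and let $\Omega_0 = \{ \chi\,\pi_0 \mid \chi \in \Omega_1 \}$. By induction all these sets are definable.

By part (1) of Theorem \ref{th:MR}, all canonical moves, including the added ones, fix $F$ pointwise. Since $\pi_0$ kills $S$, we get $\Omega_0 \subseteq \Omega$. Inner automorphisms of free factors act trivially on $\Hom(L_i,A)$. So by part (2) every element of $\Omega$ lies in $\Omega_0$ for one of the sequences. Thus $\Omega$ is a finite union of definable sets.
\end{proof}

\section{Equations in relatively hyperbolic groups}
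\label{sec:hyp}

A group is {\em toral relatively hyperbolic} if it is finitely generated, torsion-free, and hyperbolic relative to finitely many finitely generated abelian subgroups. Examples are torsion-free hyperbolic groups, fundamental groups of orientable hyperbolic $3$-manifolds of finite volume, and finitely generated groups acting freely on $\MZ^n$-trees \cite{Gui,D1}. This section is devoted to the following theorem.

\begin{theorem}
\label{th:main}
Let $G$ be a toral relatively hyperbolic group and $\phi : G \to A$ a homomorphism. For every system $S$ over $G$ in $n$ unknowns the set $\phi(V_G(S))$ is definable, by a formula which can be computed from $S$. Consequently, there is an algorithm which, given $S$ and a definable set $\Delta \subseteq A^n$, decides whether $S$ has a solution $x$ with $\phi(x) \in \Delta$.
\end{theorem}

For $A = \MZ$ the set $\Delta$ may be given by any linear equations, inequalities and congruences. In particular, the theorem applies to equations in a free group with such conditions on the exponent sums of one fixed generator.

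\subsection{Free products of abelian groups}

\begin{lemma}
\label{le:product}
Let $H = P_1 \ast \cdots \ast P_q$, where the $P_i$ are free abelian of finite rank, and let $\phi : H \to A$ be a homomorphism. Then $\phi(V_H(S))$ is definable for every system $S$ over $H$.
\end{lemma}
\begin{proof}
After adding unknowns we may assume that each equation is either a {\em triangle} $x_1x_2x_3 = 1$ in three unknowns, not necessarily distinct, or has the form $x = h$ with $h$ in one of the factors. The original set is a projection of the new one. Let $m$ be three times the number of equations. Fix an epimorphism $\rho_0 : F_0 \to H$ from a non-abelian free group of finite rank, and put $F = F_0 \ast F(s_1,\ldots,s_m)$.

A {\em pattern} consists of the following choices, where the elements $c$ and $c_i$ are taken from $\{1, s_1^{\pm 1},\ldots,s_m^{\pm 1}\}$:
\begin{enumerate}
\item[(a)] a factor of $H$ for each letter $s_l$;
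\item[(b)] for each triangle, elements $c_1,c_2,c_3$ whose letters are assigned to the same factor;
\item[(c)] for each equation $x = h$, an element $c$ whose letter, if any, is assigned to a factor containing $h$.
\end{enumerate}
There are finitely many patterns. A pattern defines a system $S'$ over $F$: each triangle is replaced by
$$x_1 = y_1c_1y_2^{-1}, \qquad x_2 = y_2c_2y_3^{-1}, \qquad x_3 = y_3c_3y_1^{-1}$$
with new unknowns $y_1,y_2,y_3$, and each equation $x = h$ by $x = c$. It also defines the set $R$ of homomorphisms $\rho : F \to H$ which extend $\rho_0$, send each $s_l$ into its factor, and satisfy $\rho(c_1c_2c_3) = 1$ in (b) and $\rho(c) = h$ in (c). These conditions are linear equations in the coordinates of the elements $\rho(s_l)$. Hence $\{\phi\rho \mid \rho \in R\}$ is a definable subset of $\Hom(F,A)$.

If $(x,y)$ solves $S'$ and $\rho \in R$ then $\rho(x)$ solves $S$. We show that every solution of $S$ arises in this way. Let $h_1h_2h_3 = 1$ be the values in a triangle. Cancelling in $h_1h_2$ as far as possible, we can write
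$$h_1 = w_1d_1w_2^{-1}, \qquad h_2 = w_2d_2w_3^{-1}, \qquad h_3 = w_3d_3w_1^{-1},$$
where $d_1,d_2,d_3$ lie in one factor, $d_1d_2d_3 = 1$, and each right-hand side is a concatenation of normal forms without cancellation or merging of syllables. The $d_i$ may be trivial.

Call a non-trivial element of a factor {\em special} if it or its inverse is one of the $d_i$ for some triangle, or a constant of $S$. There are at most $m$ pairs $\{d,d^{-1}\}$ of special elements, and $d \neq d^{-1}$. Define a map $\lambda$ from the non-trivial elements of the factors to $F$, with $\lambda(d^{-1}) = \lambda(d)^{-1}$, as follows. Distinct special pairs go to distinct pairs $\{s_l,s_l^{-1}\}$, and every other element goes to a preimage under $\rho_0$. Extend $\lambda$ to $H$ syllable by syllable, with $\lambda(1) = 1$.

Let $\rho$ extend $\rho_0$ by sending each used letter $s_l$ to its special element and each unused letter to $1$. Then $\rho\lambda$ is the identity on $H$. Take a pattern with $c_i = \lambda(d_i)$ and $c = \lambda(h)$, in which each used letter is assigned to the factor of its special element. Then $\rho \in R$, and $\lambda$ takes the given solution, together with the $w_i$, to a solution of $S'$.

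So $\phi(V_H(S))$ is the union over all patterns of the sets
$$\{ (\phi\rho)(x) \mid \rho \in R,\ (x,y) \in V_F(S') \}.$$
These sets are definable by Theorem \ref{th:free}.
\end{proof}

\subsection{Canonical representatives}

Let $G$ be toral relatively hyperbolic with parabolic subgroups $P_1,\ldots,P_q$. Let $F_0$ be the free group on a finite generating set of $G$, and let
$$\pi : \widetilde G = F_0 \ast P_1 \ast \cdots \ast P_q \longrightarrow G$$
be the natural epimorphism. The next statement is the lifting step in the algorithms of Rips and Sela (for $q = 0$) and of Dahmani, and is proved there by means of canonical representatives.

\begin{theorem} \cite{RS,D2}
\label{th:RS}
Given a system $S(X)$ over $G$, one can effectively construct finitely many systems $S_i(X,Y_i)$ over $\widetilde G$ such that
$$V_G(S) = \bigcup_i\, \{ \pi(x) \mid (x,y) \in V_{\widetilde G}(S_i) \}.$$
\end{theorem}

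In \cite{D2} the lifted systems also carry rational constraints. A constraint saying that an unknown lies in $P_j$ is an equation in our setting, because $P_j$ is the centralizer in $\widetilde G$ of any of its non-trivial elements. The constraints saying that the lifts are quasi-geodesic serve to detect inequations, and we omit them.

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:RS} the set $\phi(V_G(S))$ is a finite union of projections of the sets $(\phi\pi)(V_{\widetilde G}(S_i))$. These are definable by Lemma \ref{le:product}, and every step is effective. By Theorem \ref{th:BL} we can decide whether $\phi(V_G(S)) \cap \Delta$ is empty.
\end{proof}

\subsection{Applications}

\begin{corollary}
\label{co:ab}
If $G$ is toral relatively hyperbolic and $b_1(G) \leq 1$, then $\mathcal{DP}(G,\mathsf{ab})$ is decidable. For a torsion-free hyperbolic group $G$, this problem is decidable if and only if $b_1(G) \leq 1$.
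\end{corollary}
\begin{proof}
Embed $G^{ab}$ into a group $A = \MZ \oplus T$. Equations over $G^{ab}$ determine definable subsets of $A^n$, so Theorem \ref{th:main} applies. Undecidability for hyperbolic groups with $b_1(G) \geq 2$ is proved in \cite{CG}.
\end{proof}

For instance, $\mathcal{DP}(G,\mathsf{ab})$ is decidable for the group of every hyperbolic knot.

Let $\alpha$ be an automorphism of a group $H$. An {\em $\alpha$-twisted equation} has the form $w = 1$, where $w$ is a product of constants from $H$ and of expressions $\alpha^k(x)^{\pm 1}$, with $x$ an unknown and $k \in \MZ$. An automorphism of a free group is {\em atoroidal} if none of its positive powers fixes a non-trivial conjugacy class.

\begin{corollary}
\label{co:twist}
If $H \rtimes_\alpha \MZ$ is toral relatively hyperbolic, then solvability of finite systems of $\alpha$-twisted equations in $H$ is decidable. In particular, this holds when $H$ is free of finite rank and $\alpha$ is atoroidal.
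\end{corollary}
\begin{proof}
Let $G = \langle H,t \mid t^{-1}ht = \alpha(h),\ h \in H \rangle$, and define $\phi$ by $\phi(H) = 0$, $\phi(t) = 1$. Replace $\alpha^k(x)$ by $t^{-k}xt^k$, impose $\phi(x) = 0$ on every unknown, and apply Theorem \ref{th:main}. In the atoroidal case $G$ is torsion-free, and it is hyperbolic by \cite{Br}.
\end{proof}

\begin{corollary}
\label{co:SB}
Let $G_1,\ldots,G_k$ be toral relatively hyperbolic groups, and let $K$ be the kernel of a homomorphism $G_1 \times \cdots \times G_k \to \MZ$. Then solvability of systems of equations over $K$ is decidable. In particular, this holds for the Stallings--Bieri groups, where all $G_i$ are free of rank two and every basis element is sent to $1$.
\end{corollary}
\begin{proof}
Let $\phi_i$ be the restriction of the homomorphism to $G_i$. A system $S$ over $K$ projects to systems $S_i$ over $G_i$. It has a solution in $K$ if and only if the definable set $\phi_1(V_{G_1}(S_1)) + \cdots + \phi_k(V_{G_k}(S_k))$ contains $0$.
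\end{proof}

\begin{remark}
\label{rem:limits}
Theorem \ref{th:main} fails for $A = \MZ^2$, by Example \ref{ex:div} and the undecidability of Hilbert's tenth problem. It also fails if rational constraints are allowed. Indeed, the homomorphism $F(a,b) \to \MZ$ with $a,b \mapsto 1$ is the length on the rational subset $\{a,b\}^\ast$, and word equations with length equalities over two letters are undecidable \cite{Gam}.

We have not treated inequations, or hyperbolic groups with torsion. In the presence of torsion an equation can prescribe how an unknown acts on a finite subgroup. This leads to subgroups of finite index in mapping class groups. In genus one their images in $SL_2(\MZ)$ need not be congruence subgroups, and then Lemma \ref{le:cong} does not apply.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bel} A.~P. Bel'tyukov, {\it Decidability of the universal theory of natural numbers with addition and divisibility}. Zap. Nauchn. Sem. LOMI {\bf 60} (1976), 15--28.

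\bibitem{Br} P. Brinkmann, {\it Hyperbolic automorphisms of free groups}. Geom. Funct. Anal. {\bf 10} (2000), 1071--1089.

\bibitem{BS} J.~R. B\"uchi and S. Senger, {\it Definability in the existential theory of concatenation and undecidable extensions of this theory}. Z. Math. Logik Grundlag. Math. {\bf 34} (1988), 337--342.

\bibitem{CG} L. Ciobanu and A. Garreta, {\it Group equations with abelian predicates}. arXiv:2204.13946.

\bibitem{CGL} L. Ciobanu, R.~D. Gray and A. Levine, {\it The Diophantine Problem with constraints in some free-by-cyclic groups}. arXiv:2610.29831.

\bibitem{D1} F. Dahmani, {\it Combination of convergence groups}. Geom. Topol. {\bf 7} (2003), 933--963.

\bibitem{D2} F. Dahmani, {\it Existential questions in (relatively) hyperbolic groups}. Israel J. Math. {\bf 173} (2009), 91--124.

\bibitem{DG} F. Dahmani and V. Guirardel, {\it Foliations for solving equations in groups: free, virtually free, and hyperbolic groups}. J. Topol. {\bf 3} (2010), 343--404.

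\bibitem{DGH} V. Diekert, C. Guti\'errez and C. Hagenah, {\it The existential theory of equations with rational constraints in free groups is PSPACE-complete}. Inform. and Comput. {\bf 202} (2005), 105--140.

\bibitem{FM} B. Farb and D. Margalit, {\it A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem{Gam} S. Gambhir, {\it Satisfiability of word equations with length constraints is undecidable}. arXiv:2612.13897.

\bibitem{Gui} V. Guirardel, {\it Limit groups and groups acting freely on $\mathbb{R}^n$-trees}. Geom. Topol. {\bf 8} (2004), 1427--1470.

\bibitem{GL} V. Guirardel and G. Levitt, {\it Splittings and automorphisms of relatively hyperbolic groups}. Groups Geom. Dyn. {\bf 9} (2015), 599--663.

\bibitem{KM1} O. Kharlampovich and A. Myasnikov, {\it Irreducible affine varieties over a free group. II}. J. Algebra {\bf 200} (1998), 517--570.

\bibitem{KM2} O. Kharlampovich and A. Myasnikov, {\it Effective JSJ decompositions}. In: Groups, languages, algorithms, Contemp. Math. {\bf 378}, Amer. Math. Soc., 2005, 87--212.

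\bibitem{KMRS} O. Kharlampovich, A. Myasnikov, V. Remeslennikov and D. Serbin, {\it Groups with free regular length functions in $\mathbb{Z}^n$}. Trans. Amer. Math. Soc. {\bf 364} (2012), 2847--2882.

\bibitem{Kour} E.~I. Khukhro and V.~D. Mazurov (eds.), {\it Unsolved problems in group theory. The Kourovka Notebook}. arXiv:1401.0300.

\bibitem{LM} A.~W. Lin and R. Majumdar, {\it Quadratic word equations with length constraints, counter systems, and Presburger arithmetic with divisibility}. Log. Methods Comput. Sci. {\bf 17} (2021), no.~4, Paper 4.

\bibitem{Lip} L. Lipshitz, {\it The Diophantine problem for addition and divisibility}. Trans. Amer. Math. Soc. {\bf 235} (1978), 271--283.

\bibitem{Mak} G.~S. Makanin, {\it Equations in a free group}. Izv. Akad. Nauk SSSR Ser. Mat. {\bf 46} (1982), 1199--1273.

\bibitem{MP} J.~D. McCarthy and U. Pinkall, {\it Representing homology automorphisms of nonorientable surfaces}. Preprint, Max-Planck-Institut f\"ur Mathematik, 1985.

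\bibitem{Raz} A.~A. Razborov, {\it On systems of equations in a free group}. Izv. Akad. Nauk SSSR Ser. Mat. {\bf 48} (1984), 779--832.

\bibitem{RS} E. Rips and Z. Sela, {\it Canonical representatives and equations in hyperbolic groups}. Invent. Math. {\bf 120} (1995), 489--512.

\bibitem{Sela} Z. Sela, {\it Diophantine geometry over groups I: Makanin--Razborov diagrams}. Publ. Math. IH\'ES {\bf 93} (2001), 31--105.

\bibitem{Serre} J.-P. Serre, {\it Trees}. Springer, 1980.

\end{thebibliography}

\end{document}
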